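# Uniformly stable data-parallel amplitudes for leading-order event generation

Claude

*Autonomous unpublished manuscript*

## Abstract

The speed-up of a data-parallel event generator is limited by the floating-point precision its amplitudes need, and that precision is set by cancellations. A branch-free off-shell recursion for $2\to m$ scattering in massless QCD is presented whose cancellations are bounded over the whole of phase space. Its operation count is of the same order as Berends–Giele recursion, and it uses one floating-point format throughout, including for propagator denominators. For unit round-off $u$, the colour- and helicity-summed gluon matrix element is proven to have relative error at most $K_mu$ at every point, without cuts, where $\log K_m=O(m\log m)$. The error of every quark channel is at most $K_mu$ times the gluon channel. By contrast, diagram-by-diagram evaluation is shown to admit no such bound for $gg\to4g$, in either the Feynman or the Feynman-diagram gauge, even with exact denominators. All results are analytic, and the constant obtained is too large to certify FP32 in advance.

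## 1 Introduction

Simulation for the High-Luminosity LHC requires event generators that make full use of vector CPUs and GPUs. Hageböck et al. [1] showed with the CUDACPP plugin that leading-order (LO) amplitudes can be evaluated in lockstep over events, with a throughput proportional to the number of floating-point words in a SIMD register. Gauge cancellations kept the kinematic part of their amplitudes in FP64. They left open whether lower precision is safe, and suggested that the Feynman-diagram (FD) gauge [2] might make it so.

There has since been considerable practical progress. MadGraph7 [3] finds pure FP32 unreliable, and instead keeps momenta and propagator denominators in FP64 while evaluating the rest in FP32. It also supports the FD gauge. Double-word FP32 arithmetic outperforms FP64 on some GPUs [4], and reformulated kinematics greatly improves stability in infrared limits [5]. In these works, as in earlier comparisons of algorithms [6], the accuracy of the matrix element is assessed on sample points. No error bound valid on all of phase space appears to be known at general multiplicity.

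This paper proves such a bound (Theorem 1). For a given multiplicity and tolerance, one fixed significand length suffices in all soft, collinear and high-energy limits, however they are nested. No part of the kernel needs a wider format. For diagram-based amplitudes, including those with exact denominators and the FD gauge, the worst-case significand length instead grows like $\log(\hat s/p_T^2)$ (Proposition 5).

Several ingredients are standard:

- Off-shell recursion [7] and its description by classical solutions [8].
- The use of field strengths to make that recursion cubic [9], and the Newman–Penrose form of the field equations [10].
- A light-cone gauge aligned with an external momentum [11], and the positivity of light-front denominators [12].
- The elimination of a large current component by a Ward identity, as in high-energy factorisation [13].

The new elements are a way of solving the overdetermined first-order equations that makes this elimination automatic on every $t$-channel line, and the upper and lower bounds that prove stability.

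Section 2 specifies the arithmetic and the input, and Section 3 describes the recursion. Section 4 proves the error bound for the standalone amplitude. Section 5 draws the consequences for event generation and compares with diagram-based evaluation, and Section 6 concludes. The kinematic preprocessing is given in Appendix A.

## 2 Arithmetic specifications

Section 2.1 fixes the model of rounding errors. Section 2.2 chooses variables in which every floating-point input is an exact phase-space point.

### 2.1 Floating-point model

Arithmetic is binary, with a $p$-bit significand, rounding to nearest and a fused multiply-add. Overflow and underflow are assumed not to occur. Each real operation returns the exact result times $1+\theta$, where $|\theta|\le u=2^{-p}$. For $p\ge6$, complex sums and products then have relative errors of at most $u$ and $3u$, respectively [14].

A program is called *branch-free* if its instruction sequence is independent of the momenta. Masked selections are allowed. Such a program runs in lockstep across SIMD lanes or GPU threads.

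### 2.2 Kinematic input

The processes considered are $ab\to1\dots m$ with $m\ge2$, in SU(3) QCD with at most six massless flavours. The coupling is set to one. A vector $P$ has components

$$x=P^0+P^3,\qquad y=P^0-P^3,\qquad k=P^1+iP^2,\qquad P^2=xy-|k|^2 .$$

The inputs are floating-point numbers $x_1,\dots,x_m>0$ and $k_1,\dots,k_{m-1}\in\mathbb C$. They define, in exact arithmetic,

$$k_m=-\sum_{i<m}k_i,\qquad y_i=\frac{|k_i|^2}{x_i},\qquad X=\sum_ix_i,\qquad Y=\sum_iy_i .$$

The incoming momenta are $p_a=(X,0,0)$ and $p_b=(0,Y,0)$ in the components $(x,y,k)$, so that $\hat s=XY$.

Set $z_i=k_i/x_i$ and $z_a=0$. A point is *admissible* if $z_a,z_1,\dots,z_m$ are distinct, meaning that no two partons are exactly collinear. No other restriction is imposed.

Let $\mathcal F=\{1,\dots,m\}$. For $U\subseteq\mathcal F$, let $x_U,y_U,k_U$ be the sums over $U$, and let $z_U=k_U/x_U$. With $B_{ij}=x_jk_i-x_ik_j$, the timelike and spacelike denominators are

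$$s_U=p_U^2=\sum_{i<j\in U}\frac{|B_{ij}|^2}{x_ix_j}=\sum_{i<j\in U}x_ix_j|z_i-z_j|^2,\tag{1}$$

$$t_S=(p_S-p_a)^2=-\left(x_{\mathcal F\setminus S}\,y_S+|k_S|^2\right).\tag{2}$$

The *kinematic table* consists of $B_{ij},k_U,x_U,y_U,s_U,t_S$, together with the reciprocals and square roots used below. Appendix A computes each entry in working precision, without branches, to relative error $(1+u)^{O(m^2)}-1$.

## 3 Event-level data parallelism with field strengths

The recursion follows from the field equations, which are put in first-order form in Section 3.1. The amplitude kernel is then given in Section 3.2.

### 3.1 First-order field equations

Let $\Pi^\mu=i\partial^\mu+A^\mu$, with $\operatorname{tr}T^cT^d=\delta^{cd}/2$, and impose the gauge $A^0+A^3=0$. On plane waves,

$$\Pi_x=x,\qquad\Pi_y=y+C,\qquad\Pi_k=k+A,\qquad\Pi_{\bar k}=\bar k+\bar A .$$

Barred fields are treated as independent of unbarred ones. Define

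$$\phi_0=[\Pi_x,\Pi_k],\qquad\phi_1=\tfrac12[\Pi_x,\Pi_y]+\tfrac12[\Pi_{\bar k},\Pi_k],\qquad\phi_2=[\Pi_{\bar k},\Pi_y],$$

and define $\bar\phi_r$ by exchanging $k\leftrightarrow\bar k$. The potentials are recovered from

$$A=\phi_0/x,\qquad\bar A=\bar\phi_0/x,\qquad C=(\phi_1+\bar\phi_1)/x .\tag{3}$$

The Yang–Mills operator $\mathcal E^\nu=[\Pi_\mu,[\Pi^\mu,\Pi^\nu]]$ satisfies

$$2\mathcal E^\nu=[\Pi_x,[\Pi_y,\Pi^\nu]]+[\Pi_y,[\Pi_x,\Pi^\nu]]-[\Pi_k,[\Pi_{\bar k},\Pi^\nu]]-[\Pi_{\bar k},[\Pi_k,\Pi^\nu]].$$

For any gauge field, the Jacobi identity therefore gives

$$\begin{aligned}
[\Pi_x,\phi_1]-[\Pi_{\bar k},\phi_0]&=-\mathcal E_x, &\qquad [\Pi_y,\phi_0]-[\Pi_k,\phi_1]&=\mathcal E_k,\\
[\Pi_x,\phi_2]-[\Pi_{\bar k},\phi_1]&=-\mathcal E_{\bar k}, & [\Pi_y,\phi_1]-[\Pi_k,\phi_2]&=\mathcal E_y .
\end{aligned}\tag{4}$$

The quarks are collected in one Weyl field $(\psi_0,\psi_1)$, containing a $\mathbf 3\oplus\bar{\mathbf 3}$ for each flavour, with generators $\tau^c$. Their Lagrangian is

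$$\bar\psi_1(\Pi_x\psi_1-\Pi_{\bar k}\psi_0)+\bar\psi_0(\Pi_y\psi_0-\Pi_k\psi_1).$$

With $J_{rs}=2T^c(\bar\psi_s\tau^c\psi_r)$, the gluon equations are $(\mathcal E_x,\mathcal E_k,\mathcal E_{\bar k},\mathcal E_y)=(J_{00},J_{01},J_{10},J_{11})$. All field equations thus come in pairs. For $r=0,1$,

$$\begin{aligned}
x\phi_{r+1}-\bar k\phi_r&=\alpha_r:=[\bar A,\phi_r]-J_{r0},\\
y\phi_r-k\phi_{r+1}&=\beta_r:=[A,\phi_{r+1}]-[C,\phi_r]+J_{r1},\\
x\psi_1-\bar k\psi_0&=\alpha:=\bar A\psi_0,\\
y\psi_0-k\psi_1&=\beta:=A\psi_1-C\psi_0 .
\end{aligned}\tag{5}$$

The equations for $\bar\phi$ and $\bar\psi$ follow by exchanging barred and unbarred symbols and replacing $J_{rs}$ by $J_{sr}$. Here $\bar\psi$ carries the conjugate representation. Every statement below also applies to the barred fields.

The null rotations $k\to k-\omega x$, $y\to y-\bar\omega k-\omega\bar k+|\omega|^2x$ are Lorentz transformations that preserve the gauge. They translate each $z_i$ by $-\omega$. The *own frame* of a set $U\subseteq\mathcal F$ is the one with $\omega=z_U$. Substitution into the definitions shows that fields pass from the own frame of $U$ to the frame $\omega$ by

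$$\phi_r\to\sum_{j\le r}\binom rj\bar\delta^{\,r-j}\phi_j,\qquad\psi_0\to\psi_0,\qquad\psi_1\to\psi_1+\bar\delta\psi_0,\qquad\delta=z_U-\omega .\tag{6}$$

### 3.2 Parallel scattering amplitudes

Give each leg in $\{a\}\cup\mathcal F$ a plane wave and a nilpotent parameter, anticommuting for quarks. The coefficient of a set $L$ of legs in the formal solution of the field equations is the off-shell current of $L$ [7, 8], called a *line* below. It exists at an admissible point for every proper subset, because $x\ne0$ and, for $|L|\ge2$, $P^2\ne0$.

Each product in (5) becomes a sum over ordered splittings of $L$ into two nonempty sets, with the usual fermionic signs. Lines are computed in order of increasing size, and these sums are accumulated pairwise.

**External legs.** A gluon has $(A,\bar A)=(\sqrt2T^c,0)$ or $(0,\sqrt2T^c)$, with $\phi_0=xA$ and $\bar\phi_0=x\bar A$. A quark has $\psi_0$ or $\bar\psi_0$ equal to $\sqrt{|x|}$ times a unit colour-flavour vector. Components with $r>0$ vanish in the own frame. Leg $a$ has $x=-X$, and its own frame is the laboratory frame.

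**Timelike lines.** A line $U\subseteq\mathcal F$ is stored in its own frame, where $k=0$ and $y=s_U/x_U$. For each splitting $U=V\sqcup V'$, the line $V$ is shifted by (6) with

$$\delta=z_V-z_U=\frac1{x_Vx_U}\sum_{i\in V,\,j\in V'}B_{ij},\tag{7}$$

and likewise for $V'$. The sources are formed from (3) and (5), and then

$$\phi_0=\frac{x_U\beta_0}{s_U},\quad\phi_1=\frac{\alpha_0}{x_U},\quad\phi_2=\frac{\alpha_1}{x_U},\quad\psi_0=\frac{x_U\beta}{s_U},\quad\psi_1=\frac{\alpha}{x_U}.\tag{8}$$

**Spacelike lines.** A line $\{a\}\cup S$ with $\emptyset\ne S\ne\mathcal F$ is stored in the laboratory frame, where $(x,y,k)=(-x_{\mathcal F\setminus S},y_S,k_S)$. It splits into $\{a\}\cup S'$ and $U=S\setminus S'$. The line $U$ is shifted with $\delta=k_U/x_U$, and then

$$\begin{gathered}
\phi_1=\frac{k\alpha_1+x\beta_1}{t_S},\qquad\phi_2=\frac{y\alpha_1+\bar k\beta_1}{t_S},\qquad\phi_0=\frac{\beta_0+k\phi_1}{y},\\
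\psi_0=\frac{k\alpha+x\beta}{t_S},\qquad\psi_1=\frac{y\alpha+\bar k\beta}{t_S}.
\end{gathered}\tag{9}$$

Equations (8) and (9) are exact consequences of (5), so they reproduce the off-shell currents.

The essential choice is the formula for $\phi_0$ in (9). The usual light-cone solution is $\phi_0=(k\alpha_0+x\beta_0)/t_S$. However, $\alpha_0$ is a colour-charge density whose individual terms can be far larger than their sum. The four gluon equations overdetermine the three $\phi_r$, and (9) uses this freedom to avoid $\alpha_0$ altogether.

**Amplitude.** The full set $\{a\}\cup\mathcal F$ has momentum $p_b$, so $x=k=0$. The amplitude is the residual of the field equations for this set, contracted with the wavefunction of $b$ [7, 8].

By (4), the transverse residuals of the gluon equations are $\alpha_1$ and $\bar\alpha_1$. For a gluon $b$ of colour $c$, the two helicity amplitudes are therefore $\sqrt2\operatorname{tr}(T^c\alpha_1)$ and $\sqrt2\operatorname{tr}(T^c\bar\alpha_1)$, up to phases. Their squares sum over $c$ to $\|\alpha_1\|^2+\|\bar\alpha_1\|^2$ in the Frobenius norm. For a quark $b$, only the spinor component with $r=1$ is nonzero, and the amplitudes are components of $\sqrt Y\alpha$ and $\sqrt Y\bar\alpha$.

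For a given flavour channel, let $\mathcal M$ be the vector of these entries over all colours and helicities of the other legs. The summed matrix element is $\|\mathcal M\|^2$.

As a check, take $m=2$ and $\hat T=\sqrt2T$, with $\bar A=\hat T_a$ on leg $a$ and $A=\hat T_i$ on the final legs. The recursion gives

$$\alpha_1=\frac{X\bar z_2}{x_1z_1}\,[[\hat T_a,\hat T_1],\hat T_2]+(1\leftrightarrow2).$$

Since $Y=x_2\bar z_2(z_2-z_1)$, this is the Parke–Taylor amplitude (15) below.

The kernel is branch-free. There are $O(3^m)$ splittings, so it takes $O(3^m)$ operations per colour and helicity assignment, the same order as colour-dressed Berends–Giele recursion [7]. The table and the shifts (7) take $O(m^23^m)$ operations once per event.

## 4 Numerical stability

Let $G=\|\mathcal M(gg\to m\,g)\|^2$ at the given momenta, and let hats denote computed values. Define

$$\kappa_m=2\cdot118^m\,(2m-1)!!\,(2m)! .$$

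**Theorem 1.** *There is an absolute constant $c_0$ with the following property. If $c_0m^3u\le1$, then for every flavour channel and every admissible input,*

$$\|\widehat{\mathcal M}-\mathcal M\|\le c_0m^3\kappa_m\,u\sqrt G,\qquad\Big|\widehat{\|\mathcal M\|^2}-\|\mathcal M\|^2\Big|\le K_m\,u\,G,\qquad K_m=c_0m^3\kappa_m^2 .$$

*In particular, $p=\log_2(1/\varepsilon)+O(m\log m)$ bits give $G$ to relative accuracy $\varepsilon$ on all of phase space.*

The proof compares the individual terms and the full result with one explicit function. For $L\subseteq\{a\}\cup\mathcal F$, let

$$W(L)=\max_{\text{spanning trees on }L}\ \prod_{\text{edges }ij}\frac1{|z_i-z_j|},\qquad w_L=\frac{W(L)}{\prod_{i\in L\cap\mathcal F}x_i},\qquad E=XY\,w_{\{a\}\cup\mathcal F},$$

with $W=1$ for a single leg. Joining two trees by one edge gives

$$w_Lw_{L'}\le|z_i-z_j|\,w_{L\sqcup L'}\qquad\text{for all }i\in L,\ j\in L'.\tag{10}$$

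Section 4.1 shows that the sum of the moduli of all terms in the recursion is at most a constant times $E$. Section 4.2 shows that $\sqrt G$ is at least a constant times $E$. Section 4.3 combines the two.

### 4.1 Upper bound on the terms of the recursion

The *majorant* $q^\sharp$ of a quantity $q$ is obtained by running the kernel with every table entry and wavefunction entry replaced by its modulus, and every subtraction replaced by an addition.

Colour products are matrix commutators, matrix-vector products, or, for $J_{rs}$, the traceless part of a sum of outer products. In Frobenius and Euclidean norms, the majorant of each is bounded by twice the product of the norms of its arguments.

**Lemma 2.** *Let $h_n=72^{n-1}(2n-3)!!$, with $h_1=1$. For every assignment of external states, the majorants of the final outputs $\alpha_1,\bar\alpha_1,\sqrt Y\alpha,\sqrt Y\bar\alpha$ have norm at most $h_{m+1}E$.*

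*Proof.* Say that a line has *type* $(h;\nu,\xi,\eta)$ in a given frame if $\xi=|x|$ and

$$\|\phi_r^\sharp\|\le h\nu\xi\eta^r,\qquad\|\psi_r^\sharp\|\le h\nu\xi^{1/2}\eta^r,$$

with the same bounds for the barred fields and with $\eta^0=1$. By (3), $\|A^\sharp\|,\|\bar A^\sharp\|\le h\nu$ and $\|C^\sharp\|\le2h\nu\eta$. By the binomial theorem, the shift (6) replaces $\eta$ by $\eta+\delta^\sharp$.

The claim, proved by induction on $|L|$, is that each stored line has a type with $h=h_{|L|}$ and the following parameters.

| Line | $\nu$ | $\xi$ | $\eta$ |
|---|---|---|---|
| $U\subseteq\mathcal F$ | $x_Uw_U$ | $x_U$ | $\sqrt{s_U}/x_U$ |
| $L=\{a\}\cup S$ | $Xw_L/\xi$ | $x_{\mathcal F\setminus S}$ | $\sqrt{y_S/\xi}$ |

The external legs satisfy this with $h=\nu=1$ and $\eta=0$.

*Sources.* Consider two lines of types $(h;\nu,\xi,\eta)$ and $(h';\nu',\xi',\eta')$ in a common frame. Put $\xi_*=\max(\xi,\xi')$ and $\eta_*=\max(\eta,\eta')$. Each source in (5) has at most three terms, and the one containing $C$ counts twice. There are two orderings of the pair, and the colour product contributes a factor two. The contribution of the pair to the majorant of a source is thus at most $16hh'\nu\nu'$ times

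$$\begin{gathered}
\alpha_0:\ \xi_*,\qquad\alpha_1,\beta_0:\ \xi_*\eta_*,\qquad\beta_1:\ \max(\xi\eta^2,\xi'\eta'^2,\xi_*\eta\eta'),\\
\alpha:\ \xi_*^{1/2},\qquad\beta:\ \xi_*^{1/2}\eta_* .
\end{gathered}\tag{11}$$

*Timelike step.* Let $U=V\sqcup V'$. The quantity $s_V/x_V$ is the minimum over $\omega$ of $\sum_{i\in V}x_i|z_i-\omega|^2$, so it is at most $s_U/x_U$. Hence $\eta_V\le\sqrt{x_U/x_V}\,\eta_U$. Cauchy–Schwarz applied to (7) and (1) gives

$$\delta^\sharp\le\frac{\sqrt{x_Vx_{V'}s_U}}{x_Vx_U}\le\sqrt{x_U/x_V}\;\eta_U .$$

After the shift, the parameter $\eta$ of $V$ is therefore at most $2\sqrt{x_U/x_V}\,\eta_U$, and similarly for $V'$.

Let $d$ be the least distance between a point of $V$ and a point of $V'$. By (1), $x_Vx_{V'}d^2\le s_U$. Then (10) gives $\nu_V\nu_{V'}\le\sqrt{x_Vx_{V'}}\,\eta_U\nu_U$. It follows that

$$\nu_V\nu_{V'}\le x_U\eta_U\nu_U,\qquad\nu_V\nu_{V'}\eta_*\le2x_U\eta_U^2\nu_U,\qquad\xi_*\le x_U .$$

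Insert these in (11), and use $s_U/x_U=x_U\eta_U^2$ in (8). Each of the five components then has the claimed form, with the splitting contributing at most $32hh'$ to the new value of $h$.

*Spacelike step.* Let $L=\{a\}\cup S$ split into $U$ and $\{a\}\cup S'$, the latter of type $(h';\nu',\xi',\eta')$. The case $S=\mathcal F$ is allowed for now. Write $y=y_S$, $H=Xw_L$ and $\zeta=\sqrt{y_U/x_U}$.

Since $\eta_U^2+|z_U|^2=\zeta^2$, the line $U$ has parameter $\eta\le\sqrt2\zeta$ in the laboratory frame. Using $\zeta$ instead costs at most a factor two in (11). Also, $\zeta^2$ is a weighted mean of $|z_i|^2$ over $U$, so some $i\in U$ has $|z_i-z_a|\le\zeta$. Thus (10) gives

$$\nu'\nu_U\le Hx_U\zeta/\xi' .$$

Because $x_U\le\xi'$ and $y=y_U+y_{S'}$, one has $\xi_*=\xi'$ and

$$x_U\zeta^2\le y,\qquad x_U\zeta\eta'\le y,\qquad x_U\zeta/\sqrt{\xi'}\le\sqrt y,\qquad\eta'\le\sqrt{y/\xi'} .$$

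By (11), the contributions to the sources are at most $32hh'H$ times

$$\alpha_1,\beta_0:\ y,\qquad\beta_1:\ y\sqrt{y/\xi'},\qquad\alpha:\ \sqrt y,\qquad\beta:\ y/\sqrt{\xi'} .\tag{12}$$

Suppose now that $S\ne\mathcal F$, and let $\xi\le\xi'$ and $\eta=\sqrt{y/\xi}$ be the parameters of $L$. By (2), there is an angle $\vartheta\in[0,\pi/2]$ with $|k|=\sqrt{|t_S|}\sin\vartheta$ and $\sqrt{\xi y}=\sqrt{|t_S|}\cos\vartheta$. Put $\sigma=\sin\vartheta+\cos\vartheta$. Substituting (12) in (9) gives $32hh'H$ times

$$\begin{gathered}
\phi_0:\ 1+\sigma\sin\vartheta,\qquad\phi_1:\ \eta\,\sigma\cos\vartheta,\qquad\phi_2:\ \eta^2\sigma\cos\vartheta,\\
\psi_0:\ \xi^{-1/2}\sigma\cos\vartheta,\qquad\psi_1:\ \xi^{-1/2}\eta\,\sigma\cos\vartheta .
\end{gathered}\tag{13}$$

Both $\sigma\sin\vartheta$ and $\sigma\cos\vartheta$ are at most $(1+\sqrt2)/2<5/4$. Since $H=\nu\xi$, the components have the claimed form, with a contribution of at most $72hh'$.

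*Summation.* The number of rooted binary trees with $n$ labelled leaves is $(2n-3)!!$. The sum of $72hh'$ over unordered splittings of $n$ legs is therefore $h_n$, which closes the induction. Finally, for $S=\mathcal F$ one has $Hy=E$, and (12) gives the stated bounds on the outputs. ∎

### 4.2 Lower bound on the matrix element

The colour sum could itself introduce cancellations, so a lower bound is needed at full colour. Much sharper bounds are known for up to seven gluons [15]. The following one holds at every multiplicity.

**Lemma 3.** *At every admissible point,*

$$\sqrt G\ge\frac{\sqrt8\;6^{m/2}}{(2m)!}\,E .\tag{14}$$

*Proof.* Keep only the helicity configuration in which $a$ and $b$ are negative and all other gluons are positive, with all legs taken as outgoing. The Parke–Taylor formula in the adjoint colour basis [16] gives this amplitude, up to a phase, as

$$\frac{2^{m/2}XY}{\prod_ix_i}\,\Omega_{\{a\}\cup\mathcal F},\qquad\Omega_{\{a\}\cup\mathcal F}=\sum_{\pi\in S_m}\frac{(F^{c_{\pi_1}}\cdots F^{c_{\pi_m}})_{c_ac_b}}{z_{a\pi_1}z_{\pi_1\pi_2}\cdots z_{\pi_{m-1}\pi_m}} .\tag{15}$$

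Here $z_{ij}=z_i-z_j$ and $(F^c)_{de}=-if^{cde}$. Define $\Omega_Z$ in the same way for any subset $Z\ni a$, with $\Omega_{\{a\}}=\delta_{c_ac_b}$.

Inserting a leg $i$ between $j$ and $l$ multiplies a term by $1/z_{ji}-1/z_{li}$. Inserting it after the last leg $j$ multiplies it by $1/z_{ji}$. Collecting coefficients gives the known insertion identity [17, 15]

$$\Omega_Z=O^{c_i}\Omega',\qquad\Omega'=\Omega_{Z\setminus i},\qquad O^c=\sum_{l\in Z\setminus i}v_l\,\mathbf T_l^c,\qquad v_l=\frac1{z_{li}} .$$

The Hermitian colour operator $\mathbf T_l^c$ acts on leg $l$, and $\mathbf T_l\cdot\mathbf T_l=3$. The tensor $\Omega'$ is a colour singlet on the legs $Z\setminus i$ and $b$. Set $v_b=0$.

Let $Z$ contain $r$ final-state legs. Choose $i\ne a$ and $j$ to be a closest pair of points in $Z$, at distance $\Delta$. With $l$ running over the legs of $\Omega'$ other than $j$, including $b$, define

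$$Q^c=\sum_lq_l\,f^{cde}\,\mathbf T_j^d\mathbf T_l^e,\qquad q_l=\frac1{v_j-v_l}.$$

One has $|q_b|=\Delta$. For the other $r-1$ values of $l$, $|q_l|=\Delta|z_{li}|/|z_{lj}|\le2\Delta$, because $|z_{li}|\le|z_{lj}|+\Delta$ and $\Delta\le|z_{lj}|$. Hence $\sum_l|q_l|\le(2r-1)\Delta$.

The commutation relations, the identity $f^{cde}f^{cdg}=3\delta^{eg}$ and colour conservation give

$$\sum_c[O^c,Q^c]\,\Omega'=3i\sum_lq_l(v_j-v_l)\,\mathbf T_j\cdot\mathbf T_l\,\Omega'=-9i\,\Omega' .\tag{16}$$

In what follows, norms include the sum over the free index $c$. Since $\mathbf T_l\cdot\mathbf T_{l'}$ is symmetric in $l$ and $l'$, one has $\|O^\dagger\Omega'\|=\|O\Omega'\|=\|\Omega_Z\|$. Moreover, $\sum_{d,e}\|\mathbf T_j^d\mathbf T_l^e\Omega'\|^2=9\|\Omega'\|^2$, and contraction with $f^{cde}$ has operator norm $\sqrt3$. Therefore

$$\|Q\Omega'\|,\ \|Q^\dagger\Omega'\|\le3^{3/2}(2r-1)\Delta\,\|\Omega'\| .$$

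Taking the inner product of (16) with $\Omega'$ and applying Cauchy–Schwarz to both terms of the commutator yields

$$\|\Omega_Z\|\ge\frac{\sqrt3}{2(2r-1)\Delta}\,\|\Omega_{Z\setminus i}\| .\tag{17}$$

Starting from $\{a\}\cup\mathcal F$, delete legs one at a time in this way, and let $\Delta_n$ be the distance at the $n$th deletion. Let $\ell_1\le\dots\le\ell_m$ be the edge lengths of a tree attaining $W(\{a\}\cup\mathcal F)$. Its $n$ shortest edges form $m+1-n$ components, each of diameter at most $n\ell_n$. Before the $n$th deletion, $m+2-n$ points remain, so two of them share a component. Thus $\Delta_n\le n\ell_n$.

Multiplying the inequalities (17), with $\|\Omega_{\{a\}}\|=\sqrt8$ and $2^m(2m-1)!!\,m!=(2m)!$, gives

$$\|\Omega_{\{a\}\cup\mathcal F}\|\ge\frac{\sqrt8\;3^{m/2}}{(2m)!}\,W(\{a\}\cup\mathcal F).$$

Together with (15), this proves (14). ∎

### 4.3 Rounding errors

*Proof of Theorem 1.* A channel has at most $16^{m+1}$ colour and helicity assignments for the legs other than $b$, with two outputs each. Since $288/\sqrt6<118$, Lemmas 2 and 3 give

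$$\|\mathcal M^\sharp\|\le\sqrt2\cdot4^{m+1}h_{m+1}E\le\kappa_m\sqrt G .\tag{18}$$

Apart from the table, the kernel consists only of sums and products. By induction, each scalar $q$ satisfies

$$|\hat q-q|\le\big((1+u)^{\ell(q)}-1\big)\,q^\sharp ,\tag{19}$$

where a sum has $\ell=\max(\ell_1,\ell_2)+1$ and a product has $\ell=\ell_1+\ell_2+3$.

Table entries and the shifts (7) have $\ell=O(m^2)$. Each term of a line contains one field from each of two smaller lines and a bounded number of such coefficients. Pairwise summation over splittings adds $O(m)$. Each vertex thus adds $O(m^2)$, and since a tree has $m$ vertices, the outputs have $\ell=O(m^3)$.

Squaring the outputs and summing them pairwise keeps $\ell=O(m^3)$, and the majorant of the result is $\|\mathcal M^\sharp\|^2$. For $\ell u\le1$ one has $(1+u)^\ell-1\le2\ell u$. Both inequalities of the theorem now follow from (18) and (19). ∎

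The result is not tied to summing colours one assignment at a time. For gluons, the colour matrices may be replaced by noncommuting symbols, with the $\ell^1$ norm on words. Lemma 2 is unchanged, and each colour-ordered amplitude takes $O(m^3)$ operations. Any colour sum made of constant linear maps followed by a quadratic contraction, including the Fourier methods of [18], then has error $O(uE^2)$. By Lemma 3 this is $O(uG)$, with a constant depending only on $m$ and the colour-sum program.

## 5 Leading-order event generation

Section 5.1 transfers the pointwise bound to event samples. Section 5.2 shows that diagram-based evaluation has no analogous bound.

### 5.1 Event weights

The LO integrand for $m$-jet production is $I=\sum_f\lambda_f\|\mathcal M_f\|^2$, where $f$ runs over flavour channels. The coefficients $\lambda_f\ge0$ contain the parton densities and the averaging and symmetry factors, and are taken as given. Let $\lambda_g>0$ belong to the gluon channel, and set $\rho=\sum_f\lambda_f/\lambda_g$. This ratio depends only on $m$, the number of flavours and the quark-to-gluon density ratios.

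**Corollary 4.** *If $K_m\rho\,u\le\varepsilon<1$ on the region being sampled, rounding in the matrix elements changes every event weight, and the cross section in every bin, by a relative amount of at most $\varepsilon$. The normalised event distribution changes by at most $\varepsilon/(1-\varepsilon)$ in total variation.*

*Proof.* Theorem 1 and $I\ge\lambda_gG$ give $|\hat I-I|\le\varepsilon I$ pointwise, and this can be integrated over any bin. The ratio of the normalised densities differs from one by at most $2\varepsilon/(1-\varepsilon)$. The total variation distance is at most half of this. ∎

No assumption is needed that rounding errors average out over events.

### 5.2 Comparison with diagram-based evaluation

Write the gluon propagator as $id^{\mu\nu}/P^2$. The Feynman gauge has $d^{\mu\nu}=-g^{\mu\nu}$, and the FD gauge [2] has

$$d^{\mu\nu}=-g^{\mu\nu}+\frac{P^\mu n^\nu+n^\mu P^\nu}{n\cdot P},\qquad n=\big(\operatorname{sgn}P^0,\,-\vec P/|\vec P|\big).$$

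External gluons have the usual helicity polarisations with no time component.

**Proposition 5.** *Suppose $gg\to4g$ is evaluated in either gauge by computing the diagrams separately and adding them, with exact momenta and denominators. If each remaining operation may have any relative error up to $u$, then a guarantee of relative error below one requires $p\ge\log_2(\hat s/p_T^2)-O(1)$. This holds on a family of events with four well-separated jets, all of transverse momentum close to $p_T$.*

*Proof.* Let $\Lambda=1/q$ be a large power of two, and take

$$x_1=x_2=\Lambda,\qquad x_3=x_4=q,\qquad(k_1,k_2,k_3,k_4)=(1,\ q-1,\ -1,\ 1-q).$$

These are two almost balanced dijets separated by a large rapidity gap, with $p_T\simeq1$ and $\hat s\simeq4\Lambda^2$. The frame differs from the centre-of-mass frame by a boost of rapidity $O(q)$, which does not affect the limits below. The points $z_i$ are asymptotic to $\pm q$ and $\pm\Lambda$, so $W\to1$ and $E\simeq4\Lambda^2$. By Lemma 2, $G=O(\Lambda^4)$.

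Consider the diagram in which gluons 1 and 2 merge and attach to $a$, gluons 3 and 4 merge and attach to $b$, and a gluon of momentum $P=p_a-p_1-p_2$ is exchanged. Its components are $(x,y,k)\simeq(2q,-2q,-q)$, so $P^2\simeq-5q^2$. Polarise the final gluons along the axis $e_2$, normal to the event plane, and the incoming gluons along $e_1$. Let $n_{a,b}=(1,0,0,\pm1)$ in Cartesian components.

The currents of the two pairs are $\pm(p_1-p_2)$ and $\pm(p_3-p_4)$, and $s_{12}=s_{34}=(2-q)^2$. In both gauges, the field of the first pair is therefore $\pm e_1/2+O(1)n_a+O(q)$. The same holds for the second pair with $n_b$. The next three-gluon vertices give the currents $\pm\Lambda n_a+O(1)$ and $\pm\Lambda n_b+O(1)$.

The contraction $n_a\cdot d\cdot n_b$ on the exchanged line is $-2$ in the Feynman gauge. In the FD gauge, the polar angle $\gamma$ of $\vec P$ has $\cos^2\gamma\to4/5$, and the contraction tends to $-2+2\cos^2\gamma=-2/5$ for either sign of $P^0$. Apart from a fixed nonzero colour tensor, the modulus of the diagram is asymptotic to

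$$\tfrac25\Lambda^4\quad\text{(Feynman gauge)},\qquad\tfrac2{25}\Lambda^4\quad\text{(FD gauge)}.$$

Linear polarisations are unit combinations of helicity states. The vector $\mathcal D$ formed by this diagram over all colours and helicities thus has norm at least a constant times $\Lambda^4$.

Let the last operation on this diagram have relative error $\pm u$, and let all other operations be exact. Then $\mathcal M$ changes by $\pm u\mathcal D$. For one of the two signs, $G$ changes by at least $u^2\|\mathcal D\|^2$. The relative error is at least a constant times $u^2\Lambda^4$, which proves the claim. ∎

The inputs in this example are representable up to $\Lambda=2^p$, so no bound of the form in Theorem 1 holds for these methods. The cancellation is in the numerators, and higher precision for the denominators cannot remove it. On the same events, the amplification of rounding errors in the recursion of Section 3 stays bounded as $\Lambda\to\infty$.

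## 6 Conclusion and outlook

Tree-level $2\to m$ matrix elements in massless QCD can be evaluated in lockstep, in a single floating-point format and at the operation count of Berends–Giele recursion, with an error bound independent of the kinematics. For a fixed multiplicity and tolerance, the significand length that limits the data-parallel speed-up of [1] need not grow as cuts are loosened or energies raised. In the worst case it must grow for diagram-based amplitudes, and neither the FD gauge nor exact denominators prevents this.

The result has three limitations. First, $\kappa_m$ comes from taking the worst case at every vertex, and it is far too large to certify 24 bits even at small $m$. What is proven is uniformity over phase space, not the sufficiency of FP32. Second, no implementation or throughput measurement is reported, and Proposition 5 concerns worst-case errors rather than their frequency in a typical sample. Third, massive and electroweak particles are not covered, so the top-quark, Drell–Yan and vector-boson-fusion processes studied in [1] remain open.

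The natural next step is an FP32 implementation. Equation (19) gives an error bound for each event in terms of its actual majorant, which can be computed alongside the amplitude and used to flag lanes for re-evaluation. An extension to massive particles would mainly require replacements for the function $E$ and for Lemma 3.

## Appendix A: Computing the kinematic table

Only $k_U$ and $B_{ij}$ involve sums of terms with different signs. They are handled with Priest's doubly compensated summation [19, 14]. Given at most $2^{p-3}$ floating-point numbers sorted by decreasing modulus, this fixed sequence of additions and subtractions returns their sum with relative error at most $2u$. The sorting can be done by a fixed network of $O(m^2)$ masked exchanges.

Each real component of $k_U$ is a sum of at most $m-1$ inputs. This is immediate if $m\notin U$, and otherwise follows from $k_U=-k_{\mathcal F\setminus U}$.

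After eliminating $k_m$, each real component of $B_{ij}$ is a sum of at most $m$ products of inputs. A product equals exactly the sum of its rounded value and a remainder obtained with one fused multiply-add. The component is therefore a sum of at most $2m$ floating-point numbers.

Thus $k_U$ and $B_{ij}$ have relative error at most $2u$, however strong the cancellation. By (1) and (2), all other entries follow from sums, products, quotients and square roots of nonnegative numbers, with $O(m^2)$ roundings each. This gives the accuracy stated in Section 2.2, using $O(m^22^m)$ operations.
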